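\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fS}{\mathfrak S}
\newcommand{\Sk}{\overline{\mathscr S}_\omega}
\newcommand{\tr}{\overline{\rm tr}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\vN}{\mathsf N}
\newcommand{\vS}{\mathsf S}
\newcommand{\vE}{\mathsf E}
\newcommand{\vW}{\mathsf W}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Naturality of ${\rm SL}_n$ quantum trace maps via the dominance order}
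\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Wang proved that the ${\rm SL}_n$-quantum trace maps of L\^e and Yu for different ideal triangulations are intertwined by a balanced $n$-th root extension of Fock and Goncharov's quantum cluster coordinate change. We give a short proof of their theorem. The seeds occurring in a flip are subsets of a single tetrahedron of lattice points, which carries the dominance order. The quantum trace of a corner arc is a generating function for the order ideals of such a subset, and its invariance under a mutation comes down to a table with five rows. No result on mutations of networks and no quantum dilogarithm identity is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\fS$ be a punctured surface, possibly with boundary, and let $n\ge2$. The moduli of rank $n$ local systems on $\fS$ have been quantized in two ways. The first is the reduced stated ${\rm SL}_n$-skein algebra $\Sk(\fS)$ \cite{LS,LY}, which for a surface without boundary is the ordinary ${\rm SL}_n$-skein algebra. The second, due to Fock and Goncharov \cite{FG06,FG09}, assigns a quantum torus $\mathcal X_q(\fS,\lambda)$ to each ideal triangulation $\lambda$. These tori are related by isomorphisms
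\[
\Phi_{\lambda\lambda'}\colon {\rm Frac}\,\mathcal X_q(\fS,\lambda')\to{\rm Frac}\,\mathcal X_q(\fS,\lambda),
\]
composed of $(n^3-n)/6$ quantum cluster mutations for each flip.

The two quantizations are linked by the quantum trace
\[
\tr_\lambda\colon\Sk(\fS)\to\mathcal Z^{\rm bl}_\omega(\fS,\lambda),
\]
whose target is the balanced $n$-th root extension of $\mathcal X_q(\fS,\lambda)$. For $n=2$, its construction and its compatibility with cluster mutations are due to Bonahon and Wong \cite{BW}, using maps of Hiatt \cite{Hiatt}. The compatibility for $n=3$ is due to Kim \cite{Kim}. For general $n$, L\^e and Yu \cite{LY} constructed $\tr_\lambda$, together with coordinate changes $\Psi_{\lambda\lambda'}$ that are defined through the traces themselves. They left open the relation of $\Psi_{\lambda\lambda'}$ to mutations. This was settled by the following theorem, which we reprove.

\begin{theorem}[main theorem; Kim--Wang \cite{KW}]\label{thm:main}
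Let $\fS$ be a triangulable punctured bordered surface, with or without boundary, and let $\lambda,\lambda',\lambda''$ be triangulations of $\fS$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item {\rm(\S\ref{ss:Theta})} The $n$-th root quantum mutations compose to a skew-field isomorphism
\[
\Theta_{\lambda\lambda'}\colon{\rm Frac}\,\mathcal Z^{\rm bl}_\omega(\fS,\lambda')\to{\rm Frac}\,\mathcal Z^{\rm bl}_\omega(\fS,\lambda)
\]
that extends $\Phi_{\lambda\lambda'}$.
\item {\rm(Theorem \ref{thm:compare})} This map depends only on $\lambda$ and $\lambda'$, and $\Theta_{\lambda\lambda'}\Theta_{\lambda'\lambda''}=\Theta_{\lambda\lambda''}$.
\item {\rm(Theorem \ref{thm:nat})} $\tr_\lambda=\Theta_{\lambda\lambda'}\circ\tr_{\lambda'}$.
\item {\rm(Theorem \ref{thm:compare})} $\Theta_{\lambda\lambda'}=\Psi_{\lambda\lambda'}$.
\end{enumerate}
\end{theorem}

The ground ring is any commutative domain, and the quantum parameter is any unit in it with a chosen square root. Sign conventions are discussed in Remark \ref{rem:signs}. Theorem \ref{thm:main} is an input to the construction of quantum cluster structures on skein algebras in \cite{HW,CHW}. We know of no proof for general $n$ other than that of \cite{KW}.

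\subsection{Main ideas}

Like \cite{BW,Kim,KW}, we cut the surface so as to reduce to corner arcs in a quadrilateral. From that point, the proof in \cite{KW} writes the trace as a path sum in a network times a normalizing monomial. It handles the sum by a theorem of Schrader and Shapiro \cite[Proposition 4.2]{SS}, and then treats the monomial and the resulting powers of $\omega$ separately. Consistency is obtained by adapting the theory of quantum dilogarithm identities \cite{KN}. A further argument passes from larger `mutable-balanced' algebras to the balanced ones.

We replace these steps by two observations on the tetrahedron
\[
\{a\in\bZ_{\ge0}^4\mid a_1+a_2+a_3+a_4=n\}.
\]
The vertex set of each seed in a flip is a surface in this tetrahedron, and a mutation pushes the surface across one octahedron.
\begin{itemize}
\item \emph{Balanced vectors are the linear functions of $a$, modulo $n$.} This makes sense in every intermediate seed and is preserved by every mutation. So we never leave the balanced algebras.
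\item \emph{The trace of a corner arc is $\sum_u Z^{nu-a_1}$, where $u$ runs over the indicator functions of order ideals for the dominance order, with prescribed boundary values.} The order is the same for all seeds, and a mutation exchanges only one element of the poset. Invariance of the whole sum, normalization included, is then a short check (Lemma \ref{lem:key}).
\end{itemize}
Parts (1) and (3) follow directly. Part (4) for a flip is then immediate, and it gives part (2). Apart from the connectedness of the flip graph, we quote only the results of L\^e and Yu collected in Theorem \ref{thm:LY}. All of them are also used in \cite{KW}.

Several ingredients have earlier sources. The tetrahedron and its octahedra are from \cite[\S10]{FG06}. Height functions and their quivers are standard for the octahedron recurrence; see Speyer \cite{Speyer}. The formula for $n$-th root mutations is that of \cite{Kim,KW}. Lemma \ref{lem:key} plays the role of the network move of \cite{SS}, and is proved here from scratch. Generating functions of order ideals are a familiar way to write $F$-polynomials \cite{PRS,Weng}, and Weng \cite[\S2]{Weng} has a commutative identity for inserting an element into a poset that is close to two rows of our table. What we add is the use of one fixed poset for all the seeds of a flip, and the resulting proof.

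\section{Quantum trace maps for stated ${\rm SL}_n$-skein algebras}

In this section we fix notation, state what we need from \cite{LY}, and rewrite the trace of a corner arc in a triangle in terms of the dominance order.

Throughout, $R$ is a commutative domain with an invertible element $\omega^{1/2}$, and $q=\omega^{n^2}$. A \textbf{punctured bordered (pb) surface} is a compact oriented surface with finitely many points removed, such that all boundary components become open intervals. A \textbf{triangulation} is an ideal triangulation without self-folded triangles, as in \cite{KW}. Any two are connected by flips through such triangulations \cite[(6.4)]{Lab}. We write $\bP_3$ and $\bP_4$ for the ideal triangle and quadrilateral.

\subsection{Quantum tori and splitting}

Let $V$ be a finite set and $Q\colon V\times V\to\frac12\bZ$ a skew-symmetric matrix, regarded also as a weighted quiver and as a bilinear form on $\bZ^V$. For a subgroup $L\subset\bZ^V$, let $\bT(Q,L)$ be the $R$-algebra with basis $\{Z^t\}_{t\in L}$ and product
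\[
Z^tZ^{t'}=\omega^{Q(t,t')}Z^{t+t'}.
\]
Thus the $Z^t$ are the Weyl-ordered monomials. This algebra is an Ore domain, and we denote its skew-field of fractions by $\bF(Q,L)$. We put $X_v=Z^{n\delta_v}$, where $\delta_v$ is the basis vector of $v\in V$.

For $r=3,4$, let $\eps_1,\dots,\eps_r$ be the standard basis of $\bZ^r$, and put
\[
\Delta_r=\{a\in\bZ_{\ge0}^r\mid a_1+\dots+a_r=n\}\setminus\{n\eps_1,\dots,n\eps_r\}.
\]
We call $n\eps_s$ the \textbf{corner} $s$. The \textbf{sides} are the segments joining cyclically consecutive corners.

Label the corners of a triangle $1,2,3$ counterclockwise, and regard $\Delta_3$ as its set of \textbf{small vertices}. Join small vertices by all arrows $a\to a-\eps_s+\eps_{s+1}$ ($s\in\bZ/3$), of weight $\frac12$ along a side and weight $1$ otherwise. Gluing these quivers over the faces of a triangulation $\lambda$ gives a vertex set $V_\lambda$ with a signed adjacency matrix $Q_\lambda$. A vector $t\in\bZ^{V_\lambda}$ is \textbf{balanced} if on each face it is congruent modulo $n$ to an integral linear function of $(a_1,a_2,a_3)$. Balanced vectors form a group $\cB_\lambda$, and
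\[
\mathcal X_q(\fS,\lambda)=\bT(Q_\lambda,n\bZ^{V_\lambda}),\qquad
\mathcal Z^{\rm bl}_\omega(\fS,\lambda)=\bT(Q_\lambda,\cB_\lambda).
\]

Cut $\fS$ along some interior edges of $\lambda$, obtaining $(\hat\fS,\hat\lambda)$ and a gluing map $\pi\colon V_{\hat\lambda}\to V_\lambda$. By construction $Q_\lambda(t,t')=Q_{\hat\lambda}(t\circ\pi,t'\circ\pi)$, and $t$ is balanced if and only if $t\circ\pi$ is. Hence
\begin{equation}\label{eq:S}
\cS(Z^t)=Z^{t\circ\pi}
\end{equation}
defines an embedding of the balanced algebras and of their skew-fields. On the skein side there is the \textbf{splitting homomorphism} $\mathbb S\colon\Sk(\fS)\to\Sk(\hat\fS)$ \cite{LS,LY}. It cuts a web and sums over all ways of giving equal states to each pair of new endpoints.

\subsection{Quantum trace maps}

Label the corners of $\bP_r$ counterclockwise by $1,\dots,r$. For $1\le i,j\le n$, the \textbf{corner arc} $C_{ij}$ runs counterclockwise around corner $1$, from the side $12$ with state $i$ to the side $1r$ with state $j$. Corner arcs at the other corners are defined by rotating the labels.

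Draw $\bP_3$ with corner $1$ on top, subdivided into $n^2$ small triangles. Call the horizontal segment $a_2+a_3=d$ the \textbf{row} $d$. The rows divide each of the sides $12$ and $13$ into $n$ intervals, which we number from the top. A \textbf{path from $i$ to $j$} is a path in the dual graph that enters through the $i$-th interval of $12$ and leaves through the $j$-th interval of $13$, moving only rightwards between two rows or upwards across a row. Let $u_p\in\{0,1\}^{\Delta_3}$ be the indicator function of the small vertices on the left of the path $p$, that is, on the side of corner $1$.

\begin{theorem}[L\^e--Yu \cite{LY}]\label{thm:LY}\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item {\rm(\S12)} There are algebra homomorphisms $\tr_\lambda\colon\Sk(\fS)\to\mathcal Z_\omega^{\rm bl}(\fS,\lambda)$ with $\cS\circ\tr_\lambda=\tr_{\hat\lambda}\circ\mathbb S$. For a disjoint union, the trace is the tensor product of the traces of the components.
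\item {\rm(Theorem 10.5)} In $\bP_3$, the trace of $C_{ij}$ is $\sum_pZ^{nu_p-a_1}$, summed over the paths from $i$ to $j$.
\item {\rm(Theorem 6.1)} The corner arcs at the four corners generate $\Sk(\bP_4)$.
\item {\rm(\S14)} There are isomorphisms $\Psi_{\lambda\lambda'}\colon\bF(Q_{\lambda'},\cB_{\lambda'})\to\bF(Q_\lambda,\cB_\lambda)$ with $\Psi_{\lambda\lambda'}\Psi_{\lambda'\lambda''}=\Psi_{\lambda\lambda''}$, described as follows for a flip. For $\bP_4$, the image of $\tr_{\lambda'}$ generates $\bF(Q_{\lambda'},\cB_{\lambda'})$ as a skew-field, and $\Psi_{\lambda\lambda'}$ is determined by $\Psi_{\lambda\lambda'}\circ\tr_{\lambda'}=\tr_\lambda$. For a general surface, cut along all interior edges except the flipped one. Then $\cS\circ\Psi_{\lambda\lambda'}=\hat\Psi\circ\cS$, where $\hat\Psi$ is the map just described on the quadrilateral and the identity on the remaining triangles.
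\end{enumerate}
\end{theorem}

We use no other property of the skein algebra.

\subsection{Corner arcs and the dominance order}

Give $\Delta_r$ the \textbf{dominance order}, read from the last coordinate:
\[
a\preceq b\quad\Longleftrightarrow\quad a_s+\dots+a_r\le b_s+\dots+b_r\quad\text{for all }s.
\]
Let $V\subset\Delta_r$ contain all points of $\Delta_r$ on the sides. Define $\cU_{ij}(V)$ to be the set of order-reversing maps $u\colon V\to\{0,1\}$ with the following values on the sides: $u=1$ at the $i-1$ points of $12$ and the $j-1$ points of $1r$ nearest to corner $1$, and $u=0$ at all other points of the sides. In a quantum torus with vertex set $V$, put
\begin{equation}\label{eq:P}
P_{ij}(V)=\sum_{u\in\cU_{ij}(V)}Z^{nu-a_1}.
\end{equation}

\begin{lemma}\label{lem:triangle}
In $\bP_3$, the trace of $C_{ij}$ is $P_{ij}(\Delta_3)$.
\end{lemma}

\begin{proof}
We show that $p\mapsto u_p$ is a bijection from the paths onto $\cU_{ij}(\Delta_3)$. In the coordinates $(a_2+a_3,\,a_3)$, the order is the product order. So an order-reversing map is supported on a left segment of each row $d$, with $\ell_d$ vertices, say. If $i<j$, the values prescribed at the two ends of row $i$ are impossible, and there is no path either.

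Let $i\ge j$. The prescribed values say that the rows $d<j$ are full, that the rows $d\ge i$ are empty, and that $1\le\ell_d\le d$ for $j\le d<i$. The only further condition is $\ell_d\le\ell_{d-1}$ for $j<d<i$. Thus $\cU_{ij}(\Delta_3)$ is parametrized by the sequences
\[
1\le\ell_{i-1}\le\dots\le\ell_j\le j.
\]
A path from $i$ to $j$ crosses the rows $i-1,\dots,j$ once each. It is determined by the numbers of vertices of these rows on its left, and the rule for moving imposes exactly these inequalities on them.
\end{proof}

\section{Quantum cluster mutations and balanced quantum coordinate change maps}

We first define $n$-th root mutations. We then describe all the seeds of a flip, along with their balanced lattices, and construct $\Theta_{\lambda\lambda'}$.

\subsection{Quantum mutations for $n$-th root algebras}

Let $k\in V$ be a vertex with $Q(k,v)\in\bZ$ for all $v$. For $t\in\bZ^V$ put $m(t)=\frac1nQ(t,\delta_k)$, and define $\tilde t\in\bZ^V$ by
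\[
\tilde t_k=-t_k+\sum_v\max(Q(k,v),0)\,t_v,\qquad \tilde t_v=t_v\quad(v\ne k).
\]
The map $t\mapsto\tilde t$ is an involution, and $m(\tilde t)=m(t)$. The mutated quiver $Q'=\mu_kQ$ is given by $Q'(t,t')=Q(\tilde t,\tilde t')$. This is the usual rule: add an arrow $v\to w$ for each path $v\to k\to w$, and reverse the arrows at $k$.

Define rational functions $F_m$, $m\in\bZ$, by $F_0=1$ and $F_{m+1}(x)=F_m(x)(1+q^{-2m-1}x)$. In particular,
\[
F_1(x)=1+q^{-1}x,\qquad F_{-1}(x)=(1+qx)^{-1}.
\]
Induction on $|m|$ gives
\begin{equation}\label{eq:F}
F_m(q^{-2m'}x)F_{m'}(x)=F_{m+m'}(x),\qquad F_m(x)F_{-m}(x^{-1})=q^{-m^2}x^m.
\end{equation}
If $m(t)$ is an integer, then in the torus of $Q$ we have
\begin{equation}\label{eq:ZX}
Z^tX_k=q^{m(t)}Z^{t+n\delta_k},\qquad X_kZ^t=q^{-2m(t)}Z^tX_k.
\end{equation}

\begin{lemma}\label{lem:nu}
Let $L'\supset n\bZ^V$ be a subgroup of $\bZ^V$ on which $m$ is integral, and let $L=\{\tilde t\mid t\in L'\}$. The formula
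\begin{equation}\label{eq:nu}
\nu_k(Z^t)=Z^{\tilde t}\,F_{m(t)}(X_k)
\end{equation}
defines an isomorphism $\nu_k\colon\bF(Q',L')\to\bF(Q,L)$. Its inverse is the mutation at $k$ with the roles of $Q$ and $Q'$ exchanged.
\end{lemma}

\begin{proof}
By \eqref{eq:ZX} and the first identity in \eqref{eq:F}, the formula is multiplicative on $\bT(Q',L')$. The function $m$ is constant on each coset of $n\bZ\delta_k$, and monomials from different cosets are linearly independent over the rational functions of $X_k$. So the map is injective, and it extends to the skew-field.

Write $m=m(t)$. Since $Q'(k,v)=-Q(k,v)$, the opposite mutation sends $Z^t$ to $Z^{\tilde t+nm\delta_k}F_{-m}(X_k)$. Applying $\nu_k$ to this gives
\[
Z^{t-nm\delta_k}F_m(X_k)F_{-m}(X_k^{-1})=q^{-m^2}Z^{t-nm\delta_k}X_k^m=Z^t.\qedhere
\]
\end{proof}

\begin{remark}[signs]\label{rem:signs}
For $L'=n\bZ^V$, formula \eqref{eq:nu} is Fock and Goncharov's quantum mutation \cite{FG09} for the exchange matrix $-Q$ and the parameter $q^{-1}$. This pair defines the same algebra, $X_vX_w=q^{2Q(v,w)}X_wX_v$, as the pair $(Q,q)$ for which the mutation is written in \cite{KW}. The two formulas are conjugate under the automorphism $\iota\colon Z^t\mapsto Z^{-t}$. To use the formula for $(Q,q)$, one therefore normalizes the trace with the opposite exponents, replacing $\tr_\lambda$ by $\iota\circ\tr_\lambda$ and $\Psi$ by $\iota\Psi\iota$. All our statements then hold unchanged. The signs have to be matched in this way: if the exponents of Theorem \ref{thm:LY}(b) are combined with the formula for $(Q,q)$, then already for $n=2$ a flip can send the trace of $C_{21}$ to a monomial divided by a binomial.
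\end{remark}

\subsection{The seeds of a flip}\label{ss:flip}

Let $\lambda$ and $\lambda'$ be the triangulations of $\bP_4$ with diagonals $13$ and $24$. On $\Delta_4$ we use the coordinates
\[
x=a_2+a_3,\qquad y=a_3+a_4,\qquad h=a_2+a_4.
\]
The projection $(x,y)$ realizes $\bP_4$ as a square with corners $(0,0)$, $(n,0)$, $(n,n)$, $(0,n)$. Its image is the set $G$ of points of the grid $\{0,\dots,n\}^2$ other than these corners. The points over $(x,y)$ are given by
\[
h\equiv x+y \pmod 2,\qquad h_-:=|x-y|\ \le\ h\ \le\ h_+:=n-|x+y-n|.
\]

A \textbf{height function} is a function $h$ on the grid, with $h_-\le h\le h_+$, that changes by exactly $1$ along each grid edge. Its graph over $G$ is a subset $V_h\subset\Delta_4$, which we identify with $G$ when it serves as an index set. All $V_h$ have the same points on the sides. Moreover
\[
V_{h_-}=\{a_2a_4=0\}=V_\lambda,\qquad V_{h_+}=\{a_1a_3=0\}=V_{\lambda'}.
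\]

Let $\cB_h\subset\bZ^G$ consist of the vectors that are congruent modulo $n$, on $V_h$, to an integral linear function of $a$. Define a quiver $Q_h$ on $G$ by the following two rules, discarding the arrows at the four corners.
\begin{itemize}
\item Direct each horizontal grid edge towards its higher end and each vertical edge towards its lower end. The weight is $\frac12$ on the boundary and $1$ elsewhere.
\item The heights around a unit square are either $c,c+1,c,c+1$ or $c,c+1,c+2,c+1$. In the second case, add an arrow from the horizontal neighbor of the lowest vertex to its vertical neighbor.
\end{itemize}

Suppose two height functions $h,h'$ agree except at one point $k$, where $h'(k)=h(k)+2$. We say that $h'$ is obtained by \textbf{raising} $h$ at $k$. The point $k$ is interior, and its four neighbors $\vS,\vE,\vW,\vN$ (south, east, west, north) have height $h(k)+1$. Write $k^-\in V_h$ and $k^+\in V_{h'}$ for the points over $k$. These six points form an octahedron in $\Delta_4$, with
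\begin{equation}\label{eq:oct}
k^-+k^+=\vE+\vW=\vN+\vS\qquad\text{in }\bZ^4.
\end{equation}

Fock and Goncharov's mutation sequence for the flip \cite[\S10]{FG06} consists of layers $\ell=0,\dots,n-2$. In layer $\ell$ one mutates, in any order, at the points with
\begin{equation}\label{eq:layer}
|x-y|\le\ell,\qquad|x+y-n|\le n-2-\ell,\qquad x+y\equiv\ell\pmod2.
\end{equation}
Exchanging the two diagonals exchanges the layers $\ell$ and $n-2-\ell$. So the reversed sequence is a mutation sequence for the flip from $\lambda'$ to $\lambda$.

\begin{lemma}\label{lem:seeds}\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item $(Q_{h_-},\cB_{h_-})=(Q_\lambda,\cB_\lambda)$ and $(Q_{h_+},\cB_{h_+})=(Q_{\lambda'},\cB_{\lambda'})$.
\item Let $h'$ be obtained by raising $h$ at $k$. Then $Q_{h'}=\mu_kQ_h$, and for $Q=Q_h$ we have
\begin{equation}\label{eq:local}
\tilde t_k=t_\vE+t_\vW-t_k,\qquad n\,m(t)=t_\vN+t_\vS-t_\vE-t_\vW.
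\end{equation}
The function $m$ is integral on $\cB_{h'}$, and $t\mapsto\tilde t$ maps $\cB_{h'}$ onto $\cB_h$.
\item The sequence \eqref{eq:layer} is a sequence of raisings that leads from $h_-$ to $h_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the face $123$ we have $h_-=x-y$. The rules give arrows in the directions $(1,0)$, $(0,1)$, $(-1,-1)$, which are those of the oriented sides $12$, $23$, $31$. The faces $134$, $124$, $234$, with heights $y-x$, $x+y$, $2n-x-y$, are checked in the same way. The unit squares along the diagonal have alternating heights and get no diagonal arrow. This matches the cancellation of the half-arrows of the two faces.

Clearly $\cB_{h_-}\subset\cB_\lambda$. Conversely, let $t\in\cB_\lambda$. Eliminating $a_1$ modulo $n$, write $t\equiv c_2a_2+c_3a_3$ on $123$ and $t\equiv c_3'a_3+c_4a_4$ on $134$. Evaluation at $(n-1,0,1,0)$ gives $c_3\equiv c_3'$. Hence $t\equiv c_2a_2+c_3a_3+c_4a_4$ on both faces. The case of $\lambda'$ is symmetric.

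(b) The point $k$ is a lowest vertex of each adjacent unit square. So the only arrows at $k$ are $\vN,\vS\to k$ and $k\to\vE,\vW$, which gives \eqref{eq:local}. Raising and mutation both reverse these four arrows. In an adjacent unit square, let $A$ and $B$ be the horizontal and vertical neighbors of $k$. Mutation adds an arrow $B\to A$. If the fourth vertex has height $h(k)+2$, this cancels the arrow $A\to B$, and the square has alternating heights for $h'$. If the fourth vertex has height $h(k)$, it is the unique lowest vertex for $h'$, and the second rule prescribes $B\to A$. Thus $Q_{h'}=\mu_kQ_h$.

Finally, let $f$ be an integral linear function. By \eqref{eq:oct} and \eqref{eq:local}, we have $t\equiv f$ on $V_{h'}$ if and only if $\tilde t\equiv f$ on $V_h$, and in that case $m(t)\in\bZ$.

(c) Let $c_\ell(x,y)\in\{\ell,\ell+1\}$ have the parity of $x+y$, and put
\[
h_\ell=\min\bigl(h_+,\max(h_-,c_\ell)\bigr).
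\]
These are height functions, with $h_0=h_-$ and $h_{n-1}=h_+$. The function $h_{\ell+1}$ differs from $h_\ell$ exactly at the points \eqref{eq:layer}, where the value rises from $\ell$ to $\ell+2$. No two of these points are neighbors, so they can be raised one at a time in any order.
\end{proof}

\subsection{Coordinate change maps and their compatibility with splitting}\label{ss:Theta}

Now let $\lambda,\lambda'$ be triangulations of any $\fS$ that differ by a flip. Cutting along all interior edges except the flipped one gives a surface $\hat\fS$, which is the disjoint union of $\bP_4$ and some triangles. Identifying the small vertices of $\bP_4$ with $G$, we get the same gluing map $\pi$ for $\lambda$ and $\lambda'$.

For a height function $h$, let $(\hat Q_h,\hat\cB_h)$ be the direct sum of $(Q_h,\cB_h)$ and the quivers and balanced lattices of the triangles. Define the glued versions by
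\[
Q^\fS_h(t,t')=\hat Q_h(t\circ\pi,t'\circ\pi),\qquad \cB^\fS_h=\{t\mid t\circ\pi\in\hat\cB_h\}.
\]
For $h=h_-$ and $h=h_+$ these are the quivers and balanced lattices of $\lambda$ and $\lambda'$, by Lemma \ref{lem:seeds}(a). Formula \eqref{eq:S} defines an embedding $\cS\colon\bF(Q_h^\fS,\cB_h^\fS)\to\bF(\hat Q_h,\hat\cB_h)$ for every $h$.

\begin{lemma}\label{lem:glue}
If $h'$ is obtained by raising $h$ at $k$, then $Q^\fS_{h'}=\mu_kQ^\fS_h$, and $\nu_k$ is an isomorphism $\bF(Q^\fS_{h'},\cB^\fS_{h'})\to\bF(Q^\fS_h,\cB^\fS_h)$. The same holds on $\hat\fS$, and $\cS\circ\nu_k=\nu_k\circ\cS$.
\end{lemma}

\begin{proof}
On $\hat\fS$ this follows from Lemmas \ref{lem:nu} and \ref{lem:seeds}(b). The map $\pi$ identifies only points on the sides. The points $\vE,\vW$ can lie only on vertical sides of the square, and $\vN,\vS$ only on horizontal sides. Two adjacent sides of the square belong to one face of $\lambda$ or of $\lambda'$, so they are not glued to each other. Hence none of the four arrows at $k$ cancels in $Q_h^\fS$, and
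\[
\tilde t\circ\pi=\widetilde{t\circ\pi},\qquad m(t)=m(t\circ\pi),\qquad\cS(X_k)=X_k.
\]
These identities transfer the statements about quivers and lattices from $\hat\fS$ to $\fS$. By \eqref{eq:nu}, they also give $\cS\circ\nu_k=\nu_k\circ\cS$.
\end{proof}

Let $k_1,\dots,k_r$ be the sequence \eqref{eq:layer}. By Lemmas \ref{lem:seeds}(c) and \ref{lem:glue} we obtain an isomorphism
\[
\Theta_{\lambda\lambda'}=\nu_{k_1}\circ\dots\circ\nu_{k_r}\colon\ \bF(Q_{\lambda'},\cB_{\lambda'})\to\bF(Q_\lambda,\cB_\lambda).
\]
The corresponding map $\hat\Theta$ for $\hat\fS$ is the map for $\bP_4$ on the quadrilateral and the identity on the triangles, and
\begin{equation}\label{eq:cut}
\cS\circ\Theta_{\lambda\lambda'}=\hat\Theta\circ\cS.
\end{equation}

For two arbitrary triangulations, define $\Theta_{\lambda\lambda'}$ by composing along a sequence of flips. Its restriction to the skew-field generated by the $X_v$ is the composite of the ordinary quantum mutations, which is $\Phi_{\lambda\lambda'}$ by definition. This proves Theorem \ref{thm:main}(1). Until \S\ref{ss:compare}, the flips and the order within each layer are chosen arbitrarily.

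\section{Naturality of ${\rm SL}_n$-quantum trace maps under coordinate changes}

We reduce naturality to the quadrilateral, prove it there, and then compare $\Theta$ with $\Psi$.

\subsection{Naturality of the quantum trace}

\begin{theorem}\label{thm:nat}
For any triangulations $\lambda,\lambda'$ of a pb surface, $\tr_\lambda=\Theta_{\lambda\lambda'}\circ\tr_{\lambda'}$.
\end{theorem}

\begin{proposition}\label{prop:P4}
Theorem \ref{thm:nat} holds for the flip of $\bP_4$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:nat}, given Proposition \ref{prop:P4}]
It suffices to treat one flip. Cut as in \S\ref{ss:Theta}. The proposition gives $\hat\Theta\circ\tr_{\hat\lambda'}=\tr_{\hat\lambda}$. By \eqref{eq:cut} and Theorem \ref{thm:LY}(a),
\[
\cS\,\Theta_{\lambda\lambda'}\,\tr_{\lambda'}=\hat\Theta\,\cS\,\tr_{\lambda'}=\hat\Theta\,\tr_{\hat\lambda'}\,\mathbb S=\tr_{\hat\lambda}\,\mathbb S=\cS\,\tr_\lambda .
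\]
Since $\cS$ is injective, the theorem follows.
\end{proof}

\subsection{Proof of naturality for the quadrilateral}

We use the notation of \S\ref{ss:flip}. For every height function $h$, the sum $P_{ij}(V_h)$ of \eqref{eq:P} lies in $\bT(Q_h,\cB_h)$, because $nu-a_1\equiv-a_1$ modulo $n$. We first identify this sum at the two ends of the flip.

\begin{lemma}\label{lem:ends}
In $\bP_4$ we have $\tr_\lambda(C_{ij})=P_{ij}(V_\lambda)$ and $\tr_{\lambda'}(C_{ij})=P_{ij}(V_{\lambda'})$.
\end{lemma}

\begin{proof}
The order of $\Delta_4$ restricts to that of $\Delta_3$ on each of the faces $123$, $134$ and $124$. We cut along the diagonal and use Theorem \ref{thm:LY}(a), Lemma \ref{lem:triangle} and the injectivity of $\cS$.

For $\lambda'$, the arc lies in the face $124$. The other face is $\{a_1=0\}$. It is upward closed, and its least element $(0,n-1,1,0)$ lies on the side $23$. So $\cU_{ij}(V_{\lambda'})$ consists exactly of the elements of $\cU_{ij}$ for the face $124$, extended by zero. This gives the second formula.

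For $\lambda$, we have $\mathbb S(C_{ij})=\sum_{r=1}^nC_{ir}\otimes C_{rj}$ on the faces $123$ and $134$. The diagonal is a chain. So each $u\in\cU_{ij}(V_\lambda)$ restricts, for a unique $r$, to an element of $\cU_{ir}$ on $123$ and an element of $\cU_{rj}$ on $134$. It remains to see that any such pair glues to an order-reversing map $u$.

Let $v\preceq w$ lie in no common face, with $u(w)=1$. Comparing last coordinates shows that $v$ is in $123$ and $w$ is in $134$. Since $u(w)=1$, we have $0<w_1<n$. The point $z=(w_1,0,n-w_1,0)$ of the diagonal satisfies $v\preceq z\preceq w$. Hence $u(z)=1$, and so $u(v)=1$.
\end{proof}

For the next two lemmas, let $h'$ be obtained by raising $h$ at $k$, and put
\[
V^\circ=V_h\setminus\{k^-\}=V_{h'}\setminus\{k^+\}.
\]
Since $2a_4=y+h-x$ and $2(a_2+a_3+a_4)=y+h+x$, we have $a\preceq b$ if and only if the coordinates $(x,y,h)$ of $b-a$ satisfy
\begin{equation}\label{eq:cone}
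y\ge0,\qquad y+h\ge|x|.
\end{equation}
In particular, the octahedron is ordered by
\begin{equation}\label{eq:six}
\vS\ \prec\ k^-\ \prec\ \vE,\vW\ \prec\ k^+\ \prec\ \vN.
\end{equation}

\begin{lemma}\label{lem:fibre}
Let $u\colon V^\circ\to\{0,1\}$ be order-reversing. An extension of $u$ to $V_h$, respectively to $V_{h'}$, is order-reversing if and only if
\[
\max(u_\vE,u_\vW)\le u(k^-)\le u_\vS,\qquad\text{respectively}\qquad u_\vN\le u(k^+)\le\min(u_\vE,u_\vW).
\]
\end{lemma}

\begin{proof}
The conditions are necessary by \eqref{eq:six}. For sufficiency, we show that every relation between $k^\pm$ and a point $v\in V^\circ$ passes through one of the four neighbors. Move the origin of the coordinates $(x,y,h)$ to the center of the octahedron, so that
\[
k^\pm=(0,0,\pm1),\qquad \vE,\vW=(\pm1,0,0),\qquad\vN,\vS=(0,\pm1,0).
\]
Write $v=(x,y,z)$. One of the four neighbors is at grid distance $|x|+|y|-1$ from $v$, so
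\begin{equation}\label{eq:lip}
|z|\le|x|+|y|-1.
\end{equation}

Suppose $v\succeq k^+$, that is, $y\ge0$ and $y+z-1\ge|x|$. By \eqref{eq:lip} we cannot have $y=0$. So $y\ge1$, and $v\succeq\vN$ by \eqref{eq:cone}.

Suppose $v\succeq k^-$, that is, $y\ge0$ and $y+z\ge|x|-1$. If $x\ge1$ this says $v\succeq\vE$, and if $x\le-1$ it says $v\succeq\vW$. If $x=0$, then \eqref{eq:lip} gives $y+z\ge1$, so again $v\succeq\vE$.

The reflection in the origin reverses the order and preserves \eqref{eq:lip}. Hence $v\preceq k^-$ implies $v\preceq\vS$, and $v\preceq k^+$ implies $v\preceq\vE$ or $v\preceq\vW$.
\end{proof}

\begin{lemma}\label{lem:key}
$\nu_k\bigl(P_{ij}(V_{h'})\bigr)=P_{ij}(V_h)$.
\end{lemma}

\begin{proof}
Fix an order-reversing map $u\colon V^\circ\to\{0,1\}$ with the prescribed values on the sides. We compare the terms of the two sums that extend $u$. For $c\in\bZ$, let $M_c\in\bT(Q_h,\cB_h)$ be the monomial $Z^{nu-a_1}$ for the extension with $u(k^-)=c$. Define $M'_c\in\bT(Q_{h'},\cB_{h'})$ likewise, using $u(k^+)=c$. Put
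\[
\sigma=u_\vE+u_\vW,\qquad m=u_\vN+u_\vS-\sigma.
\]
The function $a_1$ is linear, so \eqref{eq:oct}, \eqref{eq:local} and \eqref{eq:ZX} give
\[
\nu_k(M'_c)=M_{\sigma-c}\,F_m(X_k),\qquad M_{c+1}=q^{-m}M_cX_k.
\]
By \eqref{eq:six} there are five possibilities for $(u_\vS,\sigma,u_\vN)$. Lemma \ref{lem:fibre} gives the terms in each case:
\[
\begin{array}{ccccc}
\toprule
(u_\vS,\sigma,u_\vN)&m&\text{terms of }P_{ij}(V_{h'})&\text{image under }\nu_k&\text{terms of }P_{ij}(V_h)\\
\midrule
(0,0,0)&0&M'_0&M_0&M_0\\
(1,1,0)&0&M'_0&M_1&M_1\\
(1,2,1)&0&M'_1&M_1&M_1\\
(1,0,0)&1&M'_0&M_0(1+q^{-1}X_k)&M_0+M_1\\
(1,2,0)&-1&M'_0+M'_1&(M_2+M_1)(1+qX_k)^{-1}&M_1\\
\bottomrule
\end{array}
\]
The last two columns agree, since $M_1=q^{-1}M_0X_k$ in the fourth row and $M_2=qM_1X_k$ in the fifth. Summing over $u$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:P4}]
By Lemmas \ref{lem:seeds}(c), \ref{lem:ends} and \ref{lem:key},
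\[
\Theta_{\lambda\lambda'}\bigl(\tr_{\lambda'}(C_{ij})\bigr)=\Theta_{\lambda\lambda'}\bigl(P_{ij}(V_{h_+})\bigr)=P_{ij}(V_{h_-})=\tr_\lambda(C_{ij}).
\]
Either end of the diagonal of $\lambda$ may be labeled $1$, so this covers the arcs at both of these corners. The other two corners are the ends of the diagonal of $\lambda'$. For them, apply the same result to the flip from $\lambda'$ to $\lambda$ with the reversed mutation sequence, whose composite is $\Theta_{\lambda\lambda'}^{-1}$ by Lemma \ref{lem:nu}. So the two homomorphisms $\Theta_{\lambda\lambda'}\circ\tr_{\lambda'}$ and $\tr_\lambda$ agree on all corner arcs. These generate $\Sk(\bP_4)$ by Theorem \ref{thm:LY}(c).
\end{proof}

\subsection{Comparison with the coordinate change maps of L\^e and Yu}\label{ss:compare}

\begin{theorem}\label{thm:compare}
For any triangulations $\lambda,\lambda'$ of a pb surface, $\Theta_{\lambda\lambda'}=\Psi_{\lambda\lambda'}$. In particular, $\Theta_{\lambda\lambda'}$ is independent of all choices, and $\Theta_{\lambda\lambda'}\Theta_{\lambda'\lambda''}=\Theta_{\lambda\lambda''}$.
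\end{theorem}

\begin{proof}
We use Theorem \ref{thm:LY}(d). For the flip of $\bP_4$, Proposition \ref{prop:P4} shows that the two maps agree on the image of $\tr_{\lambda'}$. This image generates the skew-field, so the maps are equal.

For a flip of a general surface it follows that $\hat\Theta=\hat\Psi$. By \eqref{eq:cut},
\[
\cS\circ\Theta_{\lambda\lambda'}=\hat\Theta\circ\cS=\hat\Psi\circ\cS=\cS\circ\Psi_{\lambda\lambda'},
\]
and we cancel the injective map $\cS$.

Finally, the composite of the maps $\Theta$ along any sequence of flips from $\lambda$ to $\lambda'$ is the composite of the corresponding maps $\Psi$, which is $\Psi_{\lambda\lambda'}$. The consistency equation for $\Theta$ is then the one for $\Psi$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
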